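\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\newtheorem*{propositionN}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand\bC{{\mathbb C}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\mean{{\mathbf m}}
\newcommand\ot{\otimes}
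\newcommand\eps{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Lim}{Lim}

\title{Quantum isometry groups of compact quantum metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rieffel asked for a quantum isometry group attached to a compact quantum metric space, and Quaegebeur and Sabbe constructed one for finite-dimensional spaces with a chosen state. We treat the infinite-dimensional problem, calling an action isometric when it contracts the Lip-norm at all matrix levels. Every spectral metric space, and every matrix compact quantum metric space, has a universal isometric quantum group relative to any faithful state; it acts through the GNS representation. For nuclear algebras whose Lip-norm admits uniform finite-rank approximations no state is needed: all isometric actions of Kac type factor through one $C^*$-algebraic action. Classical compact metric spaces are a special case.

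We also give counterexamples to several possible extensions. One of them uses a Bell inequality to show that the scalar notion of isometry has no universal object, even on $\bC^8$.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

The isometries of a compact metric space form a compact group. Since Wang's discovery of quantum permutation groups \cite{Wan98}, a basic question has been whether the \emph{quantum} isometries of a space also fit into a single compact quantum group. Banica answered it for finite metric spaces \cite{Ban05}, and Goswami for compact subsets of Euclidean space \cite{Gos15}. For a general compact metric space, Chirvasitu \cite{Chi15} compared Goswami's isometry condition (D) with the condition (Lip) that Lipschitz constants be contracted. He also proved that a quantum group acting faithfully has a largest (D)-isometric quantum subgroup. Chirvasitu and Goswami \cite{ChiGos20} then obtained universal quantum groups for Riemannian manifolds, for spaces with a uniformly distributed measure, and for spaces on which a measure to be preserved has been chosen.

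The question makes sense when the space is quantum too. A compact quantum metric space is a $C^*$-algebra $B$ with a Lip-norm $L$, a seminorm playing the role of the Lipschitz constant. At the end of \cite[\S 6]{Rie04} Rieffel proposed to develop quantum isometry groups for such spaces. Quaegebeur and Sabbe \cite{QuaSab12} did so for finite-dimensional $B$ with a prescribed state, by cutting down Wang's quantum automorphism group.

In infinite dimensions there is no ambient quantum group to cut down. The known constructions in that setting \cite{BhoGos09,BanSka13} start from an operator with compact resolvent, or from a filtration by finite-dimensional subspaces, which the actions are required to preserve. A Lip-norm supplies neither. As far as we know, Rieffel's problem has remained open beyond the finite-dimensional case, and it is the subject of this paper.

One must first decide what an isometry is. Li \cite{Li09} and Quaegebeur and Sabbe ask of an action $\alpha:B\to B\ot A$ that
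\begin{equation}\label{eq.scalar}
 L\big((\id\ot\psi)\alpha(b)\big)\le L(b)
\end{equation}
for all $b\in B$ and all states $\psi$ of $A$. Such actions are called 1-isometric in \cite{QuaSab12}, where it is left open whether the condition survives composition of actions. It does not.

\begin{propositionN}
There is a Lip-norm on $\bC^8$ with two trace-preserving 1-isometric actions that do not both factor through any 1-isometric action.
\end{propositionN}

The obstruction is entanglement between the two acting quantum groups (Example~\ref{ex.bell}). We therefore use Lip-norms that are defined on matrices over $B$, as the standard examples are. We call an action \emph{isometric} if \eqref{eq.scalar} holds for matrices $b$ and matrix-valued states $\psi$.

Our first theorem applies to every spectral metric space, that is, every spectral triple whose commutator seminorm is a Lip-norm. This includes the hyperbolic group algebras of \cite{OzaRie05}. It also applies to every matrix compact quantum metric space in the sense of Kaad \cite{Kaa23}. Much as in \cite{BhoGos09}, the universal object is found among \emph{weak} actions, which are those implemented by a unitary corepresentation on a GNS space (Definition~\ref{def.weak}).

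\begin{theoremN}
Let $(B,L)$ be a spectral metric space or a matrix compact quantum metric space, and let $\varphi$ be a faithful state on $B$. There is a universal compact quantum group with a $\varphi$-preserving isometric weak action on $B$.
\end{theoremN}

Classically no state has to be chosen. Our second theorem removes the state for actions of Kac type. Say that $(B,L)$ is \emph{matrix approximable} if the identity of $B$ can be approximated by finite-rank maps, uniformly on the Lipschitz balls of all matrix levels. Examples are classical metric spaces, noncommutative tori, and all the metrics that Rieffel obtains from ergodic actions of compact groups.

\begin{theoremN}
Let $(B,L)$ be matrix approximable, with $B$ nuclear. There is an isometric action of Kac type on $B$ through which every isometric action of Kac type factors uniquely.

If nuclearity is replaced by exactness of $B$, or by the Leibniz rule for $L$, the same holds among actions that preserve some faithful state. The state may depend on the action.
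\end{theoremN}

These are contained in Theorems~\ref{th.state} and~\ref{th.nostate}. For $B=C(X)$ the second one yields the quantum isometry group of an arbitrary compact metric space, in Goswami's sense. It also has a converse: a class of Kac type actions on a separable nuclear $C^*$-algebra factors through one such action exactly when it is isometric for a single matrix approximable Lip-norm. The theorem fails without the Kac assumption, it fails for general spectral metric spaces, and it fails if both exactness and the Leibniz rule are dropped.

Two arguments carry the paper. The first manufactures the missing compact operator, by averaging a rank one operator along a random walk generated by the actions. The Lip-norm keeps the limit compact, and a maximum principle makes it an intertwiner. The second argument produces the state. The same walk has a stationary state, and we prove that it is invariant and faithful. This is done by combining finite-rank approximations with a completely positive left inverse of the action.

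Some ingredients are borrowed. The martingale step is modelled on Furstenberg's theory of stationary measures \cite{Fur98}. The left inverse is the conditional expectation onto the range of a Kac type coaction, familiar from \cite{BaaSka89,KraRua99}, and nuclearity is used as in \cite{Rua96}. Generating a quantum group from all products of given actions is a Hopf image construction, as in \cite{SkaSol16}.

Section~\ref{se.prel} sets up the definitions and some compactness lemmas. Section~\ref{se.PW} shows that isometric actions preserving a state have a common Peter--Weyl decomposition. The two existence theorems are proved in Section~\ref{se.main}. Section~\ref{se.classical} checks that our notions reduce to the usual ones for classical spaces, and Section~\ref{se.sharp} contains the converse and the counterexamples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{se.prel}

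Apart from the compact operators $\cK(H)$, all $C^*$-algebras are unital, and so are $*$-homomorphisms. The symbol $\ot$ denotes the minimal tensor product, $\cM$ the multiplier algebra, and `ucp' means unital completely positive. Linear maps are applied to matrices entrywise without change of notation. Inner products are linear in the second variable. See \cite{BroOza08} for background on $C^*$-algebras.

\subsection{Quantum metric spaces}

\begin{definition}
A \emph{matrix Lip-norm} on a $C^*$-algebra $B$ is a sequence of lower semicontinuous seminorms $M_n(B)\to[0,\infty]$, all denoted by $L$, with the following properties.
\begin{enumerate}
\item[(1)] $L(x^*)=L(x)$, $L(x\oplus y)=\max(L(x),L(y))$, and $L(axb)\le\|a\|L(x)\|b\|$ for scalar matrices $a,b$ of compatible sizes.
\item[(2)] On $B$ itself, $L$ is finite on a dense subspace and vanishes exactly on the scalars, and the set $\{b\in B: \|b\|\le1,\ L(b)\le1\}$ is compact.
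\end{enumerate}
We say that $L$ is \emph{Leibniz} if $L(ab)\le L(a)\|b\|+\|a\|L(b)$ for all $a,b\in B$.
\end{definition}

Condition (2) says that $L$ is a closed Lip-norm in Rieffel's sense. It forces $B$ to be separable. A seminorm given only on a dense subspace is always replaced by its closure. We evaluate $L$ on rectangular matrices by padding with zeros. The \emph{Lipschitz ball} consists of all matrices $x$ over $B$, of any shape, with $\|x\|\le1$ and $L(x)\le1$. Its part of any fixed shape is compact. The next two conditions make this compactness uniform.

\begin{definition}
The pair $(B,L)$ is
\begin{enumerate}
\item[(1)] \emph{column compact} if for each $\eps>0$ there is a finite-dimensional subspace $F\subseteq B$ such that every column in the Lipschitz ball is within $\eps$ of a column with entries in $F$;
\item[(2)] \emph{matrix approximable} if for each $\eps>0$ there is a bounded finite-rank map $\Phi:B\to B$ with $\|x-\Phi(x)\|\le\eps$ for every $x$ in the Lipschitz ball.
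\end{enumerate}
\end{definition}

Clearly (2) implies (1). For an example of (2), let a compact group with a continuous length function $\ell$ act ergodically on $B$ by automorphisms $\beta_g$, and put $L(x)=\sup_{g\ne e}\|\beta_g(x)-x\|/\ell(g)$. As in \cite{Rie98}, one takes $\Phi=\int f(g)\beta_g\,dg$, where $f\ge0$ is a representative function with $\int f=1$ and $\int f\ell\le\eps$. Further examples, coming from amenable groups, are in \cite{AusKye26}.

Kaad's matrix compact quantum metric spaces \cite{Kaa23} satisfy a variant of (2), in which $\Phi$ is ucp but may take values in an operator system containing $B$. A \emph{spectral metric space} is a spectral triple $(\cA,\cH,D)$, with $D$ of compact resolvent and $\cA\subseteq\cB(\cH)$ dense in $B$, such that the closure $L$ of $x\mapsto\|[D\ot1,x]\|$ is a matrix Lip-norm. This is only a condition on $B$ itself, since the matrix axioms are automatic. Such a space need not satisfy (2) or Kaad's variant: Austad and Kyed \cite{AusKye26} show that the free group is a counterexample. Column compactness covers both classes.

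\begin{lemma}\label{le.column}
Spectral metric spaces and matrix compact quantum metric spaces are column compact.
\end{lemma}
\begin{proof}
It suffices to find, for each $\eps>0$, an integer $m$ with the following property: for every column $y$ in the Lipschitz ball, of height $n$ say, there is a projection $p\in M_n$ of rank at most $m$ with $\|(1-p)y\|\le\eps$. Indeed, $py=\sum_je_j(e_j^*y)$ for an orthonormal basis $(e_j)$ of $p\bC^n$, and the elements $e_j^*y$ lie in a fixed compact subset of $B$.

In Kaad's setting let $m$ be the rank of $\Phi$. Then $(1-p)\Phi(y)=0$ for some $p$ of rank at most $m$, as required.

For a spectral metric space we may assume that $y$ has entries in $\cA$. Let $(\zeta_k)_{k\ge1}$ be an orthonormal eigenbasis of $D$. The positive functional $\varphi=\sum_k2^{-k}\langle\zeta_k,\cdot\,\zeta_k\rangle$ is faithful. Given $\delta>0$, choose $N$ with $2^{-N}\le\delta^2$. Since $\|(D\ot1)y\zeta_k\|\le1+\|D\zeta_k\|$, there is a finite-rank spectral projection $P$ of $D$, independent of $y$, with
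\[
 \|((1-P)\ot1)y\zeta_k\|\le\delta\qquad(k\le N).
\]
The vectors $(P\ot1)y\zeta_k$, $k\le N$, lie in $\cH\ot p\bC^n$ for a projection $p$ of rank at most $N\operatorname{rank}P$. The positive element $r=y^*(1-p)y$ therefore satisfies $\varphi(r)\le2\delta^2$. It also satisfies $\|r\|\le1$ and $L(r)\le2$, so it lies in a fixed compact set. As $\varphi$ is faithful, $\|(1-p)y\|^2=\|r\|\le\eps^2$ once $\delta$ is small enough.
\end{proof}

\subsection{Quantum groups and actions}

We refer to \cite{MaeDae98,NesTus13} for compact quantum groups, which we simply call quantum groups. For a quantum group $(A,\Delta)$ we write $\cO(A)$ for the dense Hopf $*$-algebra, $\kappa$ for its antipode and $h$ for the Haar state. The reduced quotient $A_r$ is the one on which $h$ is faithful. The quantum group is \emph{of Kac type} if $\kappa^2=\id$. In that case $h$ is a trace, $\kappa$ extends to an $h$-preserving $*$-anti-automorphism of $A_r$, and the conjugate $\bar u=(u_{kl}^*)$ of a unitary matrix corepresentation $u$ is unitary.

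An \emph{action} on $B$ is a coassociative $*$-homomorphism $\alpha:B\to B\ot A$ such that $\alpha(B)(1\ot A)$ has dense span. By \cite{Pod95}, the last condition is equivalent to density of the \emph{core}, which is the sum of the finite-dimensional $\cO(A)$-comodules in $B$. We put $\alpha_\omega=(\id\ot\omega)\alpha$.

Suppose now that $\varphi$ is a faithful state on $B$, with GNS space $H$ and cyclic vector $\xi$. We regard $B$ as a subalgebra of $\cB(H)$.

\begin{definition}\label{def.weak}
A \emph{weak action} of $A$ on $(B,\varphi)$ is a unitary corepresentation $U\in\cM(\cK(H)\ot A)$ fixing $\xi$, such that $\alpha(b)=U(b\ot1)U^*$ satisfies $\alpha_\omega(B)\subseteq B$ for all $\omega\in A^*$.
\end{definition}

Every action preserving $\varphi$ is a weak action, with $U(b\xi\ot a)=\alpha(b)(\xi\ot a)$. A \emph{morphism} from $(A,\alpha)$ to $(A',\alpha')$ is a $*$-homomorphism $T:A\to A'$ that intertwines the comultiplications and satisfies $(\id\ot T)\alpha=\alpha'$. For weak actions we ask that $(\id\ot T)U=U'$. When there is a morphism, we say that $\alpha'$ \emph{factors through} $\alpha$. Composing with $A\to A_r$ gives the \emph{reduced form} of a (weak) action.

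We will use three standard facts about a unitary corepresentation $U$ on $H$, with reduced form $U_r$.
\begin{enumerate}
\item[(F1)] In a suitable orthonormal basis, $U$ is block diagonal with finite blocks $(u_{kl})$ over $\cO(A)$. These satisfy $\Delta(u_{kl})=\sum_mu_{km}\ot u_{ml}$ and $\kappa(u_{kl})=u_{lk}^*$.
\item[(F2)] $U$ and $U_r$ have the same commutant in $\cB(H)$, namely the range of $T\mapsto(\id\ot h)(U(T\ot1)U^*)$. A projection $P$ belongs to it as soon as $(P\ot1)U_r((1-P)\ot1)=0$.
\item[(F3)] For $a\in\cO(A)$, the functional $h(\cdot\,a)$ lies in a finite-dimensional ideal of the convolution algebra $A^*$.
\end{enumerate}

For a weak action we have $\alpha_\omega(b)\xi=(\id\ot\omega)(U)b\xi$. Call a finite-dimensional subspace $W\subseteq B$ \emph{invariant} if $W\xi$ reduces $U$. If $(e_k)$ is an orthonormal basis of $W$ and $u$ is the corresponding matrix of $U$, faithfulness of $\varphi$ gives
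\begin{equation}\label{eq.comodule}
 \alpha(e_l)=\sum_ke_k\ot u_{kl},\qquad \alpha(e_l^*)=\sum_ke_k^*\ot u_{kl}^*.
\end{equation}
Hence $W^*=\{w^*:w\in W\}$ is invariant as well. The core of a weak action is the sum of its finite-dimensional invariant subspaces. If it is norm dense, the weak action is an action. By (F3), the core contains $\alpha_\omega(b)$ whenever $\omega=h(\cdot\,a)$ with $a\in\cO(A)$.

\subsection{Isometric actions}

Products of actions are not actions, so we need a wider notion. A \emph{family} over a $C^*$-algebra $C$ is either a $*$-homomorphism $\alpha:B\to B\ot C$, or a map $\alpha(b)=U(b\ot1)U^*$, where $U\in\cM(\cK(H)\ot C)$ is a unitary fixing $\xi$. Two families of the same kind, over $C_1$ and $C_2$, have a \emph{product} over $C_1\ot C_2$. It is $(\alpha^1\ot\id)\alpha^2$ for the first kind, and it is given by $U^1_{12}U^2_{13}$ for the second.

\begin{definition}
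Let $L$ be a matrix Lip-norm on $B$. A family $\alpha$ over $C$ is \emph{isometric} if, for every $k$ and every ucp map $\psi:C\to M_k$, the map $\alpha_\psi=(\id\ot\psi)\alpha$ sends $B$ into $M_k(B)$ and
\[
 L(\alpha_\psi(x))\le L(x)\qquad\text{for all matrices $x$ over $B$.}
\]
\end{definition}

For an ordinary compact group this says that every group element preserves $L$ on every matrix level.

\begin{lemma}\label{le.products}
Products of isometric families are isometric. A family over $C$ is isometric if its images under a jointly faithful collection of $*$-homomorphisms on $C$ are.
\end{lemma}
\begin{proof}
Call $\psi$ good if $\alpha_\psi$ has the required properties. Good maps are stable under direct sums and compressions, by the axioms for $L$. They are also stable under pointwise limits. Indeed, if $\psi_i\to\psi$ then $\alpha_{\psi_i}(x)\to\alpha_\psi(x)$ in the weak operator topology. When $L(x)<\infty$, the net stays in a norm compact set of matrices over $B$ on which $L\le L(x)$. Such $x$ are dense, so $\psi$ is good.

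Given a faithful representation of $C$, every ucp map $C\to M_k$ is a pointwise limit of compressions of its multiples. This proves the second claim. For the first, use a tensor product of faithful representations of $C_1$ and $C_2$. We are reduced to maps $\psi_1\ot\psi_2$ with $\psi_i:C_i\to M_{k_i}$ ucp, and for these $\alpha_{\psi_1\ot\psi_2}=\alpha^1_{\psi_1}\circ\alpha^2_{\psi_2}$.
\end{proof}

For $b\in B$, let $\Omega(b)$ be the closure of the set of all $Tb$, where $T:B\to B$ is a linear contraction with $L\circ T\le L$. This set is absolutely convex. It is compact when $L(b)<\infty$, and hence for all $b$ by density. A functional $\omega$ of norm at most $1$ has the form $\langle\zeta,\psi(\cdot)\zeta'\rangle$ with $\psi$ ucp into a matrix algebra and $\|\zeta\|,\|\zeta'\|\le1$. Therefore $\alpha_\omega(b)\in\Omega(b)$ for every isometric family $\alpha$. Define a seminorm on $B^*$ by
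\[
 p_b(\mu)=\sup_{c\in\Omega(b)}|\mu(c)|\le\|\mu\|\,\|b\|.
\]

\begin{lemma}\label{le.slices}
Let $b\in B$.
\begin{enumerate}
\item[(1)] Any subspace of $B^*$ that separates the points of $B$ is dense for $p_b$.
\item[(2)] For every isometric family $\alpha$ over $C$ and every $\mu\in B^*$, there is a unique element $(\mu\ot\id)\alpha(b)\in C$ on which each $\omega\in C^*$ takes the value $\mu(\alpha_\omega(b))$. Its norm is at most $p_b(\mu)$.
\item[(3)] Suppose $(B,L)$ is matrix approximable, and let $\eps>0$. There are $b_1,\dots,b_m\in B$ and $R>0$ such that for every isometric family $\alpha$ over any $C$,
\[
 \Big\|\alpha(b)-\sum_kb_k\ot a_k\Big\|\le\eps\quad\text{for some $a_k\in C$ with $\|a_k\|\le R$.}
\]
In particular $\alpha(B)\subseteq B\ot C$. If $L(b)<\infty$, one can take $a_k=(\mu_k\ot\id)\alpha(b)$ with $\mu_k\in B^*$ independent of $\alpha$.
\end{enumerate}
\end{lemma}
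\begin{proof}
(1) Since $\Omega(b)$ is compact and absolutely convex, the bipolar theorem shows that every $p_b$-continuous functional on $B^*$ is evaluation at a point of $B$. Now apply Hahn--Banach.

(2) Only existence for families of the second kind needs proof. For $\eta\in H$ put $\mu_\eta(b)=\langle\eta,b\xi\rangle$. When $\mu=\mu_\eta$, the required element is the matrix coefficient of $U$ between $\eta$ and $b\xi$. These functionals separate points, so the general case follows from (1).

(3) By density and scaling we may assume that $b$ is in the Lipschitz ball. Write $\Phi=\sum_k\mu_k(\cdot)b_k$ and $a_k=(\mu_k\ot\id)\alpha(b)$. The norm to be estimated equals $\sup_\psi\|\alpha_\psi(b)-\Phi(\alpha_\psi(b))\|$, taken over ucp maps into matrix algebras. Each $\alpha_\psi(b)$ is in the Lipschitz ball.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A simultaneous Peter--Weyl theorem}\label{se.PW}

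A single weak action splits $H$ into finite-dimensional pieces. The result of this section is that isometric weak actions can all be split at the same time.

\begin{theorem}\label{th.PW}
Let $(B,L)$ be column compact, $\varphi$ a faithful state, and $\cF$ a non-empty class of isometric weak actions on $(B,\varphi)$. Let $B_0$ be the sum of the finite-dimensional subspaces of $B$ that are invariant under every member of $\cF$. Then $B_0\xi$ is dense in $H$.
\end{theorem}

We first set up a random walk, which will be used again in the next section. Let $\alpha^1,\alpha^2,\dots$ be isometric (weak) actions of reduced quantum groups $A_i$, with Haar states $h_i$. For a word $w=(i_1,\dots,i_n)$ in the positive integers, let $\alpha^w$ be the product of $\alpha^{i_1},\dots,\alpha^{i_n}$. It is an isometric family over $A_w=A_{i_1}\ot\dots\ot A_{i_n}$, and this algebra carries the state $h_w=h_{i_1}\ot\dots\ot h_{i_n}$. We abbreviate
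\[
 b^w_\mu=(\mu\ot\id)\alpha^w(b)\in A_w,\qquad \|a\|_2=h_w(a^*a)^{1/2}.
\]
Fix a Banach limit $\Lim$. For a bounded function $f$ on words, put
\[
 \mean_w\,f(w)=\Lim_{n}\sum_{i_1,\dots,i_n}2^{-(i_1+\dots+i_n)}f(i_1,\dots,i_n).
\]
This mean is invariant under reversal of words, and it satisfies
\begin{equation}\label{eq.shift}
 \mean_w\sum_i2^{-i}f(iw)=\mean_w\,f(w).
\end{equation}

Now let $\cF$ be as in the theorem. The unit ball of $\cB(H)$ is separable and metrizable in the strong topology. We can therefore choose a sequence $U^1,U^2,\dots$ in $\cF$ with the same joint commutant as all of $\cF$. By (F2) we may replace its terms by their reduced forms. We apply the above notation to this sequence, and write $U^w$ for the unitary implementing $\alpha^w$. Consider the normal ucp map
\[
 \Theta(T)=\sum_i2^{-i}(\id\ot h_i)\big(U^i(T\ot1)U^{i*}\big),\qquad T\in\cB(H).
\]

\begin{lemma}\label{le.max}
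If $T\ge0$ is compact and $\Theta(T)=T$, then the eigenspaces of $T$ for non-zero eigenvalues reduce every member of $\cF$.
\end{lemma}
\begin{proof}
Assume $T\ne0$. Let $\lambda=\|T\|$ and let $P$ be the corresponding eigenprojection. Then $P\Theta(\lambda-T)P=0$, and this is a sum of positive terms. Since $h_i$ is faithful,
\[
 ((\lambda-T)^{1/2}\ot1)U^{i*}(P\ot1)=0\qquad\text{for all }i.
\]
Hence $(P\ot1)U^i((1-P)\ot1)=0$, and $P$ commutes with each $U^i$ by (F2). It follows that $T-\lambda P$ is again a positive compact fixed point of $\Theta$, and we continue by induction.
\end{proof}

\begin{lemma}\label{le.null}
If $\mu\in B^*$ annihilates $B_0$, then $\mean_w\|c^w_\mu\|_2^2=0$ for all $c\in B$.
\end{lemma}
\begin{proof}
Define a positive sesquilinear form on $B^*$ by
\[
 q(\nu,\nu')=\mean_w\,h_w\big(c^w_\nu(c^w_{\nu'})^*\big).
\]
It satisfies $|q(\nu,\nu')|\le p_c(\nu)p_c(\nu')$. For $\nu'=\mu_\eta$, the quantity being averaged is $\nu(\alpha^w_\omega(c))$, where $\omega=h_w(\cdot\,(c^w_{\mu_\eta})^*)$ has norm at most $\|c\|\|\eta\|$. The points $\alpha^w_\omega(c)$ thus lie in the compact convex set $\|c\|\|\eta\|\Omega(c)$, and they have a barycentre $S\eta$ there:
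\[
 \nu(S\eta)=q(\nu,\mu_\eta)\qquad(\nu\in B^*).
\]
This defines a compact linear map $S:H\to B$.

The operator $T\eta=(S\eta)\xi$ on $H$ is compact. It is positive, because $\langle\eta',T\eta\rangle=q(\mu_{\eta'},\mu_\eta)$. Let $T_0=\langle c\xi,\cdot\rangle c\xi$. The same formula shows that $T$ is the weak$^*$ mean of the operators $(\id\ot h_w)(U^w(T_0\ot1)U^{w*})$. In other words, $T=\Lim_n\Theta^n(T_0)$ in the weak$^*$ sense. As $\Theta$ is normal, $\Theta(T)=T$.

Each eigenspace of $T$ for a non-zero eigenvalue is finite-dimensional and contained in $B\xi$. By Lemma~\ref{le.max} it is contained in $B_0\xi$. Since $\varphi$ is faithful, $S$ maps these eigenspaces into $B_0$ and vanishes on $\ker T$. So $S(H)$ lies in the norm closure of $B_0$, and $q(\mu,\mu_\eta)=0$ for all $\eta$. Lemma~\ref{le.slices}(1) now gives $q(\mu,\mu)=0$.

Finally, $B_0$ is closed under the involution, so $\mu^*:b\mapsto\overline{\mu(b^*)}$ also annihilates it. Apply what we have proved to $c^*$ and $\mu^*$, and note that $(c^*)^w_{\mu^*}=(c^w_\mu)^*$.
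\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.PW}]
Let $Q$ be the projection onto $(B_0\xi)^\perp$. It commutes with every $U^w$. Fix $c\in B$ in the Lipschitz ball and $\eps>0$, and let $F$ be given by column compactness. Let $Q_0\le Q$ be the projection onto $QF\xi$, and let $\eta_1,\dots,\eta_m$ be an orthonormal basis of its range. Note that $Q-Q_0$ vanishes on $F\xi$.

Let $(K_w,\zeta_w)$ be the GNS space of $h_w$, and put $v_w=U^w(c\xi\ot\zeta_w)$. If $e$ is a finite-rank projection on $K_w$ fixing $\zeta_w$, and $\psi$ is compression to its range, then $(1\ot e)v_w=y\xi$ for a column $y$ of $\alpha^w_\psi(c)$. This column is in the Lipschitz ball, so $(1\ot e)v_w$ is within $\eps$ of $F\xi\ot K_w$. Letting $e\to1$, we get $\|((Q-Q_0)\ot1)v_w\|\le\eps$. Therefore
\[
 \|Qc\xi\|^2=\|(Q\ot1)v_w\|^2\le\eps^2+\sum_{l=1}^m\big\|c^w_{\mu_{\eta_l}}\big\|_2^2 .
\]
The functionals $\mu_{\eta_l}$ annihilate $B_0$. Taking the mean and using Lemma~\ref{le.null}, we find $\|Qc\xi\|\le\eps$. Since $\eps$ was arbitrary and such $c$ span a dense subspace of $B$, we conclude that $Q=0$.
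\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{se.main}

Here are the precise forms of the two existence theorems. The first applies to all the spaces in Lemma~\ref{le.column}.

\begin{theorem}\label{th.state}
Let $(B,L)$ be column compact and let $\varphi$ be a faithful state. The category of isometric weak actions on $(B,\varphi)$ has an initial object $(A,\alpha)$, and $A$ is of Kac type if $\varphi$ is a trace.

Moreover, $\alpha$ is an action if $A$ is coamenable, or if $A$ is of Kac type and $(B,L)$ is matrix approximable.
\end{theorem}

\begin{theorem}\label{th.nostate}
Let $(B,L)$ be matrix approximable, and assume that $B$ is exact or that $L$ is Leibniz. The category of isometric actions of Kac type that preserve some faithful state has an initial object.

If $B$ is nuclear, this is the category of all isometric actions of Kac type.
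\end{theorem}

\subsection{Actions preserving a given state}

We begin by turning the common decomposition into a quantum group.

\begin{proposition}\label{pr.generated}
In the setting of Theorem~\ref{th.PW}, there is an isometric weak action $(A,U)$ with a unique morphism to each member of $\cF$. The quantum group $A$ is of Kac type if all members of $\cF$ are, or if $\varphi$ is a trace. If all members are of Kac type with bounded antipode, then so is $A$.
\end{proposition}
\begin{proof}
By Theorem~\ref{th.PW} there are finite-dimensional $*$-closed subspaces $V_1\subseteq V_2\subseteq\cdots$ of $B$, invariant under $\cF$, whose union is dense in $H$. Choose an orthonormal basis $(e_k)$ of $H$ such that each $V_j$ is spanned by an initial segment.

In this proof a word $w$ is any finite sequence of members of $\cF$, not passed to reduced form. The product $U^w$ is an isometric family over the tensor product $A_w$. Its matrix $(u^w_{kl})$ is block diagonal for the decomposition into the spaces $V_j\ominus V_{j-1}$.

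Take the free unital $*$-algebra on symbols $u_{kl}$, with $k,l$ in the same block. Let $A$ be its separated completion for the supremum over $w$ of the $C^*$-seminorms defined by $u_{kl}\mapsto u^w_{kl}$. The resulting maps $T_w:A\to A_w$ are jointly faithful. Hence $U=(u_{kl})$ is a unitary in $\cM(\cK(H)\ot A)$ fixing $\xi$. It is an isometric family by Lemma~\ref{le.products}.

The maps $T_w\ot T_{w'}$ are jointly faithful on $A\ot A$, and they send $\sum_mu_{km}\ot u_{ml}$ to $u^{ww'}_{kl}$. So $\Delta(u_{kl})=\sum_mu_{km}\ot u_{ml}$ defines a coassociative $*$-homomorphism $A\to A\ot A$.

Let $u^{(j)}$ be the corner of $U$ on $V_j$. By \eqref{eq.comodule}, its conjugate $\bar u^{(j)}$ is the matrix of $U$ in the basis $(e_k^*)$ of the same space. Thus $\bar u^{(j)}$ is conjugate to $u^{(j)}$ by an invertible scalar matrix; the identity expressing this holds in every $A_w$, and hence in $A$. So $u^{(j)}$ and $\bar u^{(j)}$ are both invertible. By \cite[Proposition 1.1.4]{NesTus13}, the entries of $u^{(j)}$ generate a quantum group. These subalgebras increase and have dense union, so $A$ is a quantum group.

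The maps $T_w$ for words of length one are the required morphisms. They are unique because the $u_{kl}$ generate $A$.

If all members of $\cF$ are of Kac type, then $\bar u^{(j)}$ is unitary in each of them, hence in each $A_w$, hence in $A$. If $\varphi$ is a trace, $\bar u^{(j)}$ is unitary because $(e_k^*)$ is orthonormal. In both cases $\kappa(u_{kl})=u_{lk}^*$ and $\kappa(u_{kl}^*)=u_{lk}$, so $\kappa^2=\id$.

Finally, suppose the antipodes of the members are bounded, and let $\bar w$ be the reverse of $w$. Reversing the tensor factors and applying the antipodes gives a $*$-anti-isomorphism $\kappa_w:A_w\to A_{\bar w}$. Since $T_{\bar w}\kappa=\kappa_wT_w$ on $\cO(A)$, the antipode of $A$ is isometric.
\end{proof}

The Kac assumption enters through the next lemma.

\begin{lemma}\label{le.sharp}
Let $A$ be reduced and of Kac type, and let $B$ be separable. Suppose that $\alpha:B\to B\ot A$ is either
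\begin{enumerate}
\item[(1)] a weak action on $(B,\varphi)$ for some faithful state $\varphi$, or
\item[(2)] an action, with $B$ nuclear.
\end{enumerate}
Then the formula
\begin{equation}\label{eq.sharp}
 \alpha^\sharp(b\ot a)=(\id\ot h)\big(\alpha(b)(1\ot\kappa(a))\big)
\end{equation}
defines a ucp map $\alpha^\sharp:B\ot A\to B$ with $\alpha^\sharp\alpha=\id$. In case (1), $\alpha$ is an action. In case (2), $\alpha$ preserves a faithful state.
\end{lemma}
\begin{proof}
(1) The map $X\mapsto(\id\ot h)(U^*XU)$ is ucp and sends $\alpha(b)$ to $b$. We claim that for all $b\in\cB(H)$ and $a\in A$,
\[
 (\id\ot h)\big(U^*(b\ot a)U\big)=(\id\ot h)\big(U(b\ot1)U^*(1\ot\kappa(a))\big).
\]
Both sides are normal in $b$, so we may take $b$ to be a matrix unit $E_{kl}$ for a basis as in (F1). The $(i,j)$ entries of the two sides are then $h(u_{ki}^*au_{lj})$ and $h(u_{ik}u_{jl}^*\kappa(a))$. They agree because $h$ is a $\kappa$-invariant trace. This proves the assertions about $\alpha^\sharp$.

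For $a\in\cO(A)$, the element \eqref{eq.sharp} is in the core. Approximating $\alpha(b)$ by sums of such tensors $b'\ot a$, we see that $b=\alpha^\sharp\alpha(b)$ is in the closure of the core.

(2) Let $\rho(a)$ be right multiplication by $\kappa(a)$ on $L^2(A,h)$. This is a representation of $A$ commuting with left multiplication. The right side of \eqref{eq.sharp} is the compression of $(\id\ot\rho)(\alpha(b))(1\ot a)$ by the cyclic vector of $L^2(A,h)$. Hence $\alpha^\sharp$ is ucp on the maximal tensor product, which is the minimal one because $B$ is nuclear.

If $\alpha(e_l)=\sum_ke_k\ot u_{kl}$ for a matrix corepresentation $u$, then
\[
 \alpha^\sharp\alpha(e_l)=\sum_{i,k}h(u_{ik}\kappa(u_{kl}))e_i=e_l .
\]
So $\alpha^\sharp\alpha=\id$ on the core, and by continuity everywhere. In particular $\alpha$ is injective. For any faithful state $\varphi_0$, the invariant state $(\varphi_0\ot h)\alpha$ is then faithful.
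\end{proof}

An action and its reduced form have the same invariant states, as one checks on the core. A weak action and its reduced form have the same core, by (F2). The last two conclusions of the lemma therefore hold whether or not $A$ is reduced.

\begin{proof}[Proof of Theorem~\ref{th.state}]
Apply Proposition~\ref{pr.generated} to the class of all isometric weak actions. If $A$ is of Kac type and $(B,L)$ is matrix approximable, then $\alpha(B)\subseteq B\ot A$ by Lemma~\ref{le.slices}(3), and $\alpha$ is an action by Lemma~\ref{le.sharp}(1).

If $A$ is coamenable, its counit is a weak$^*$ limit of states $\omega_i$ of the form $h(\cdot\,a)$ with $a\in\cO(A)$. Then $\alpha_{\omega_i}(b)\to b$ in the weak operator topology. The net lies in the compact set $\Omega(b)$, so it converges in norm. Thus the core is dense.
\end{proof}

\subsection{A common invariant state}

Theorem~\ref{th.nostate} will follow from the next statement.

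\begin{proposition}\label{pr.invariant}
Let $(B,L)$ be as in Theorem~\ref{th.nostate}. There is a faithful state on $B$ that is preserved by every isometric action of Kac type which preserves some faithful state.
\end{proposition}

It is enough to treat the reduced forms of these actions. The maps $\alpha_\omega$, with $\alpha$ such a reduced form and $\omega$ a state, are contractions on the separable space $B$. In the topology of pointwise norm convergence they form a separable metrizable set. So there is a sequence $\alpha^1,\alpha^2,\dots$ of these actions such that any state preserved by all the $\alpha^i$ is preserved by all the others. We use the word notation of Section~\ref{se.PW} for this sequence. The states $h_w$ are now traces.

Composing the left inverses from Lemma~\ref{le.sharp}(1) gives ucp maps $\alpha^{w\sharp}:B\ot A_w\to B$ with $\alpha^{w\sharp}\alpha^w=\id$. Iterating \eqref{eq.sharp} gives
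\begin{equation}\label{eq.wordsharp}
 \mu\big(\alpha^{w\sharp}(b\ot a)\big)=h_{\bar w}\big(b^{\bar w}_\mu\,\kappa_w(a)\big),\qquad \alpha^{w\sharp}(1\ot a)=h_w(a)1 .
\end{equation}
Here $\bar w$ is the reversed word and $\kappa_w:A_w\to A_{\bar w}$ is the trace-preserving $*$-anti-isomorphism used in Proposition~\ref{pr.generated}. Put
\[
 [\mu,b]=\big(\mean_w\|b^w_\mu\|_2^2\big)^{1/2}\qquad(\mu\in B^*,\ b\in B).
\]
This is a seminorm in each variable, and $[\mu,b]\le p_b(\mu)$. The main point is that it is non-degenerate on both sides.

\begin{lemma}\label{le.nondeg}
\begin{enumerate}
\item[(1)] If $[\mu,b]=0$ for all $b$, then $\mu=0$.
\item[(2)] If $[\mu,b]=0$ for all $\mu$, then $b=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $b$ and $\eps$, take $b_k$ and $R$ from Lemma~\ref{le.slices}(3). By \eqref{eq.wordsharp}, for every $w$ we have
\[
 |\mu(b)|=|\mu(\alpha^{w\sharp}\alpha^w(b))|\le\eps\|\mu\|+R\sum_k\big\|(b_k)^{\bar w}_\mu\big\|_2 .
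\]
The last sum has mean zero, so $|\mu(b)|\le\eps\|\mu\|$.

(2) Let $\cN$ be the set of $b$ with $[\mu,b]=0$ for all $\mu$. It is a closed subspace, and it is self-adjoint because the $h_w$ are traces. Represent $B$ faithfully on a Hilbert space $\cH$.

We first show that $b\in\cN$ vanishes if it has the following property:
\begin{itemize}
\item[($*$)] For each $\eps>0$ there are finitely many $y_l\in\cB(\cH)$ and $\nu_l\in B^*$ such that $\|\alpha^w(b)-\sum_ly_l\ot b^w_{\nu_l}\|\le\eps$ for all $w$.
\end{itemize}
By Arveson's theorem, $\alpha^{w\sharp}$ extends to a ucp map $\Lambda_w:\cB(\cH)\ot A_w\to\cB(\cH)$. The Schwarz inequality and \eqref{eq.wordsharp} give
\[
 \|\Lambda_w(y\ot a)\|^2\le\|y\|^2\,\|\Lambda_w(1\ot a^*a)\|=\|y\|^2\|a\|_2^2 .
\]
Hence $\|b\|=\|\Lambda_w\alpha^w(b)\|\le\eps+\sum_l\|y_l\|\,\|b^w_{\nu_l}\|_2$. Taking the mean gives $\|b\|\le\eps$, so $b=0$.

\emph{Suppose that $B$ is exact.} We show that every $b$ satisfies ($*$). Take $b_k$ and $R$ from Lemma~\ref{le.slices}(3). The inclusion $B\subseteq\cB(\cH)$ is nuclear \cite[Theorem 3.9.1]{BroOza08}. So there is a finite-rank ucp map $\Psi=\sum_l\nu_l(\cdot)y_l:B\to\cB(\cH)$ with $\sum_k\|\Psi(b_k)-b_k\|\le\eps/R$. Then $\|\alpha^w(b)-(\Psi\ot\id)\alpha^w(b)\|\le3\eps$ for all $w$, which gives ($*$).

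\emph{Suppose that $L$ is Leibniz.} Elements with $L(b)<\infty$ satisfy ($*$) by Lemma~\ref{le.slices}(3). It thus suffices to show that if $\cN\ne0$, then $\cN$ contains a non-zero element of finite Lip-norm.

Let $b\in\cN$ and $c\in B$. Approximate $\alpha^w(c)$ within $\eps$ by $\sum_kc_k\ot a_k$, as in Lemma~\ref{le.slices}(3). Then $(cb)^w_\mu$ is within $\eps\|\mu\|\|b\|$ of $\sum_ka_kb^w_{\mu(c_k\,\cdot)}$. The $a_k$ are uniformly bounded, so $[\mu,cb]\le\eps\|\mu\|\|b\|$. Hence $\cN$ is a self-adjoint left ideal, and so a two-sided ideal.

If $\cN\ne0$, choose a self-adjoint $b\in\cN$ of norm $1$, and a self-adjoint $c$ with $L(c)<\infty$ and $\|b-c\|<\frac14$. Let $f$ be a smooth compactly supported function that vanishes on $[-\frac14,\frac14]$ and equals $1$ for $\frac34\le|t|\le\frac54$. Then $f(c)\ne0$. Also $f(c)\in\cN$, because the image of $c$ in $B/\cN$ has norm less than $\frac14$.

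The Leibniz rule and lower semicontinuity give $L(e^{isc})\le|s|e^{|s|\|c\|}L(c)$. Since $L(e^{itc})\le nL(e^{itc/n})$ for all $n$, it follows that $L(e^{itc})\le|t|L(c)$. Fourier inversion now shows that $L(f(c))<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.invariant}]
Choose any faithful state $\varphi_0$ on $B$, and put
\[
 P=\sum_i2^{-i}\alpha^i_{h_i},\qquad \varphi(b)=\Lim_n\varphi_0(P^nb)=\mean_w\,(\varphi_0\ot h_w)\alpha^w(b).
\]
Then $\varphi$ is a state with $\varphi\circ P=\varphi$.

\emph{The state $\varphi$ is invariant.} Fix $b\in B$ and put $f_w=b^w_\varphi$. Since $\varphi\circ P=\varphi$, we have $\sum_i2^{-i}(h_i\ot\id)f_{iw}=f_w$. Therefore
\[
 \sum_i2^{-i}\|f_{iw}-1\ot f_w\|_2^2=\sum_i2^{-i}\|f_{iw}\|_2^2-\|f_w\|_2^2 .
\]
The right side has mean zero by \eqref{eq.shift}. So $\mean_w\|f_{iw}-1\ot f_w\|_2^2=0$ for each $i$.

Now let $a\in A_i$, $\omega=h_i(a\,\cdot)$ and $\mu=\varphi\circ\alpha^i_\omega-\omega(1)\varphi$. Then
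\[
 b^w_\mu=(\omega\ot\id)(f_{iw}-1\ot f_w),\qquad\text{so}\qquad\|b^w_\mu\|_2\le\|a\|\,\|f_{iw}-1\ot f_w\|_2 .
\]
Thus $[\mu,b]=0$. This holds for every $b$, so $\mu=0$ by Lemma~\ref{le.nondeg}(1). The functionals $\omega$ separate the points of $A_i$, so $\alpha^i$ preserves $\varphi$.

\emph{The state $\varphi$ is faithful.} Suppose $\varphi(b^*b)=0$. For $\mu=\varphi_0(c^*\,\cdot)$, the Cauchy--Schwarz inequality gives
\[
 \|b^w_\mu\|_2^2\le\varphi_0(c^*c)\,(\varphi_0\ot h_w)\alpha^w(b^*b).
\]
Hence $[\mu,b]^2\le\varphi_0(c^*c)\varphi(b^*b)=0$. These functionals separate the points of $B$, so $[\mu,b]=0$ for all $\mu$ by Lemma~\ref{le.slices}(1). Now $b=0$ by Lemma~\ref{le.nondeg}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.nostate}]
Let $\cF$ be the class of actions in question, and let $\varphi$ be the state from Proposition~\ref{pr.invariant}. Proposition~\ref{pr.generated} gives an isometric weak action of Kac type on $(B,\varphi)$ with a unique morphism to each member of $\cF$. It is an action by Lemmas~\ref{le.slices}(3) and~\ref{le.sharp}(1), so it belongs to $\cF$. The last assertion is Lemma~\ref{le.sharp}(2).
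\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classical metric spaces}\label{se.classical}

Let $(X,d)$ be a compact metric space and write $d_x=d(x,\cdot)$. In this section quantum groups are of Kac type with bounded antipode, which is the setting of \cite{Gos15,Chi15,ChiGos20}. By Huang's theorem \cite{Hua16}, this holds for the reduced form of any faithful action on $C(X)$.

For an action $\alpha$ on $C(X)$, put $\pi_x(f)=\alpha(f)(x)\in A$. The two conditions compared in \cite{Chi15} can be written as
\begin{align*}
 &\text{(D)} && \pi_x(d_y)=\kappa(\pi_y(d_x)) &&\text{for all }x,y\in X;\\
 &\text{(Lip)} && \|\pi_x(f)-\pi_y(f)\|\le d(x,y) &&\text{for all $x,y\in X$ and all real 1-Lipschitz }f.
\end{align*}

We extend the Lipschitz constant to matrices, in the spirit of Kuperberg and Weaver \cite{KupWea12}. For $t\ge0$, a \emph{$t$-pair} is a pair of $*$-homomorphisms $\pi,\sigma$ from $C(X)$ to a $C^*$-algebra such that $\pi(f)\sigma(g)=0$ whenever $\dist(\supp f,\supp g)>t$. Their spectral measures then satisfy $E_\pi(S)E_\sigma(S')=0$ whenever $\dist(S,S')>t$. For a matrix $z$ over $C(X)$, put
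\[
 L_d(z)=\sup\big\{t^{-1}\|\pi(z)-\sigma(z)\|\ :\ t>0,\ (\pi,\sigma)\text{ a $t$-pair}\big\}.
\]

Evaluations at $x$ and $y$ form a $d(x,y)$-pair, so $\|z(x)-z(y)\|\le d(x,y)L_d(z)$. Conversely, let $f$ be real and 1-Lipschitz. For a $t$-pair we have $E_\pi\{f>s+t\}\le E_\sigma\{f>s\}$ for all $s$. Integrating over $s$ gives $\pi(f)\le\sigma(f)+t$, and the same holds with $\pi$ and $\sigma$ exchanged. Thus $L_d$ is the usual Lipschitz constant on real functions, and it is a matrix Lip-norm. It is matrix approximable: take $\Phi(f)=\sum_kf(x_k)\chi_k$, with $(\chi_k)$ a fine partition of unity and $x_k\in\supp\chi_k$.

\begin{proposition}\label{pr.classical}
For an action $\alpha$ on $C(X)$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\alpha$ satisfies (D);
\item[(2)] $\alpha$ is isometric for $L_d$;
\item[(3)] $\alpha$ satisfies (Lip).
\end{enumerate}
\end{proposition}

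The implication (1) $\Rightarrow$ (3) is due to Chirvasitu \cite{Chi15}, and the first step below is a continuous form of his Lemma 3.6.

\begin{proof}
(1) $\Rightarrow$ (2). We first show that $(\pi_x,\pi_y)$ is a $d(x,y)$-pair. Suppose $s=\dist(\supp f,\supp g)>d(x,y)+3r$ with $r>0$. Using a partition of unity, we may assume that there is $v\in X$ with $d_v\le r$ on $\supp f$ and $d_v\ge s$ on $\supp g$. Choose continuous functions $k_1,k_2$ on $[0,\infty)$ with
\[
 k_1=1\text{ on }[0,r],\quad k_1=0\text{ on }[2r,\infty),\qquad k_2=0\text{ on }[0,s-r],\quad k_2=1\text{ on }[s,\infty).
\]
Condition (D) passes to continuous functions of the distance. Hence
\[
 \pi_x(k_1\circ d_v)\,\pi_y(k_2\circ d_v)=\kappa\pi_v\big((k_2\circ d_y)(k_1\circ d_x)\big)=0,
\]
where the last equality is the triangle inequality. Since $f=f\cdot(k_1\circ d_v)$ and $g=(k_2\circ d_v)\cdot g$, we get $\pi_x(f)\pi_y(g)=0$.

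Now let $(\pi,\sigma)$ be a $t$-pair. We claim that $(\pi\ot\id)\alpha$ and $(\sigma\ot\id)\alpha$ form a $t$-pair, which implies (2). Let $s=\dist(\supp f,\supp g)>t$. Partition $X$ into Borel sets $S_i$ of small diameter, and pick $x_i\in S_i$. The product $(\pi\ot\id)\alpha(f)\cdot(\sigma\ot\id)\alpha(g)$ is a norm limit of sums
\[
 \sum_{i,j}E_\pi(S_i)E_\sigma(S_j)\ot\pi_{x_i}(f)\pi_{x_j}(g).
\]
If $d(x_i,x_j)<s$, the second tensor factor vanishes. Otherwise the first one does, provided the diameters are less than $(s-t)/2$.

(2) $\Rightarrow$ (3) is the scalar case of the definition.

(3) $\Rightarrow$ (1). By Lemma~\ref{le.sharp}(2), $\alpha$ preserves a probability measure $\varphi$ of full support. Let $U$ be the associated corepresentation on $L^2(X,\varphi)$, and let $K$ be the integral operator with kernel $d$. Since $h$ is a trace, there are probability measures $\nu_{x,y}$ on $X\times X$ with $\nu_{x,y}(f\ot g)=h(\pi_x(f)\pi_y(g))$. The operator $\widetilde K=(\id\ot h)(U(K\ot1)U^*)$ has kernel $\tilde d(x,y)=\nu_{x,y}(d)$. This is immediate for kernels $f\ot g$, and follows for $d$ by uniform approximation.

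Take a partition of unity $(\chi_k)$ with supports of diameter at most $\eps$, and points $x_k\in\supp\chi_k$. By (Lip) we have $\pi_y(d_{x_k})\le\pi_x(d_{x_k})+d(x,y)$. Using the trace property again,
\[
 \tilde d(x,y)\le\eps+\sum_kh\big(\pi_x(\chi_k)\pi_y(d_{x_k})\big)\le\eps+d(x,y)+h\pi_x\Big(\sum_k\chi_kd_{x_k}\Big)\le d(x,y)+2\eps .
\]
So $\tilde d\le d$. The two kernels have the same integral, because $U$ fixes the constants. Hence $\widetilde K=K$, and $K$ commutes with $U$ by (F2).

For real $f,g\in C(X)$, let $u(f,g)=(\varphi(f\,\cdot)\ot\id)\alpha(g)$. This is a self-adjoint coefficient of $U$, so $\kappa(u(g,f))=u(f,g)$ by (F1). Integrating the two sides of (D) against $f(x)g(y)$ gives $u(f,Kg)$ and $\kappa(u(g,Kf))=u(Kf,g)$. These are equal, since $K$ is self-adjoint and commutes with $U$. Both sides of (D) are continuous and $\varphi$ has full support, so (D) holds.
\end{proof}

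By \cite[Corollary 3.2]{Chi15}, the Wasserstein conditions studied there lie between (D) and (Lip), so they are equivalent to these as well. Theorem~\ref{th.nostate} specializes as follows.

\begin{corollary}
Every compact metric space has a universal action satisfying (D).
\end{corollary}
\begin{proof}
Run the proof of Theorem~\ref{th.nostate} for $(C(X),L_d)$, with $\cF$ the class of actions satisfying (D). The resulting action is isometric, and it has bounded antipode by Proposition~\ref{pr.generated}. It satisfies (D) by Proposition~\ref{pr.classical}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The role of the hypotheses}\label{se.sharp}

We first show that a metric is exactly what is needed to fit a class of actions into one quantum group.

\begin{corollary}\label{cor.converse}
Let $\cF$ be a class of actions of Kac type on a separable nuclear $C^*$-algebra $B$. The following are equivalent:
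\begin{enumerate}
\item[(1)] all members of $\cF$ factor through one action of Kac type;
\item[(2)] all members of $\cF$ are isometric for one matrix approximable Lip-norm.
\end{enumerate}
\end{corollary}

The proof rests on a general construction of Lip-norms.

\begin{lemma}\label{le.build}
Let $W_0=\bC1,W_1,W_2,\dots$ be finite-dimensional subspaces of $B$ whose sum is direct, dense and $*$-closed. Suppose the projections $P_n$ of this sum onto $W_0\oplus\dots\oplus W_n$ extend boundedly to $B$. Then there is a matrix approximable Lip-norm for which every action with $\alpha(W_j)\subseteq W_j\ot A$ for all $j$ is isometric.
\end{lemma}
\begin{proof}
Let $\cD$ be the set of bounded maps $\delta$ from $B$ to matrix algebras with $\|\delta|_{W_j}\|_{cb}\le j$ for all $j$. Put
\[
 L(x)=\sup_{\delta\in\cD}\max\big(\|\delta(x)\|,\|\delta(x^*)\|\big).
\]
This is lower semicontinuous, satisfies the matrix axioms, vanishes on $1$, and is finite on $\sum_jW_j$. The composite of $(n+1)(\id-P_n)$ with any ucp map into a matrix algebra belongs to $\cD$. Hence $\|x-P_n(x)\|\le L(x)/(n+1)$, and $L$ is a matrix approximable Lip-norm. If $\alpha$ preserves each $W_j$ and $\delta\in\cD$, then $\delta\circ\alpha_\psi\in\cD$. So $\alpha$ is isometric.
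\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.converse}]
Theorem~\ref{th.nostate} shows that (2) implies (1). Conversely, the action in (1) preserves a faithful state by Lemma~\ref{le.sharp}(2). Choose finite-dimensional $*$-closed invariant subspaces $\bC1=V_0\subseteq V_1\subseteq\cdots$ with norm dense union. Now apply Lemma~\ref{le.build} to $W_0=V_0$ and $W_j=V_j\ominus V_{j-1}$.
\end{proof}

The remaining examples show that several hypotheses of the main theorems cannot be dropped. The first proves the proposition stated in the Introduction.

\begin{example}[Scalar contractivity is not enough]\label{ex.bell}
Let $B=\bC^8$ be a sum of four copies of $\bC^2$, indexed by $i,j\in\{0,1\}$. In the copy $(i,j)$ put $e_{ij}=(1,1)$ and $s_{ij}=(1,-1)$. For $b=\sum_{i,j}(y_{ij}e_{ij}+x_{ij}s_{ij})$, define
\[
 L(b)=\max|y_{ij}-y_{kl}|+\max_{\sigma,\tau\in\{\pm1\}^2}\Big|\sum_{i,j}\sigma_i\tau_jx_{ij}\Big| .
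\]
This vanishes only on the scalars, so it is a Lip-norm in Rieffel's sense.

Let $\Gamma$ be the group freely generated by two involutions $a_0,a_1$. Define actions of $C^*(\Gamma)$ that fix the $e_{ij}$, with
\[
 \alpha^1(s_{ij})=s_{ij}\ot a_i,\qquad\alpha^2(s_{ij})=s_{ij}\ot a_j .
\]
Both preserve the uniform trace. A state on $C^*(\Gamma)$ multiplies the rows, respectively the columns, of $(x_{ij})$ by numbers in $[-1,1]$. By convexity, both actions satisfy \eqref{eq.scalar}.

Suppose both factor through a 1-isometric action $(A,\alpha)$, by morphisms $T_1$ and $T_2$. A state $\psi$ on $C^*(\Gamma)\ot C^*(\Gamma)$ gives a state $\psi\circ(T_1\ot T_2)\Delta$ on $A$. So the map
\[
 s_{ij}\mapsto\psi(a_i\ot a_j)s_{ij},\qquad e_{ij}\mapsto e_{ij}
\]
does not increase $L$.

Let $Z$ and $X$ be the Pauli matrices. Represent $(a_0,a_1)$ by $(Z,X)$ in the first factor and by $\big((Z+X)/\sqrt2,(Z-X)/\sqrt2\big)$ in the second. The vector $(e_1\ot e_1+e_2\ot e_2)/\sqrt2$ then gives $\psi(a_i\ot a_j)=(-1)^{ij}/\sqrt2$. The element $b=\sum(-1)^{ij}s_{ij}$ has $L(b)=2$, while its image $2^{-1/2}\sum s_{ij}$ has Lip-norm $2\sqrt2$. This contradiction is Tsirelson's violation \cite{Tsi80} of the CHSH inequality \cite{CHSH69}.

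In particular, the quantum permutation group $S_8^+$ has no largest 1-isometric quantum subgroup for this Lip-norm. Also, $\alpha^1$ is 1-isometric but not full-isometric in the sense of \cite{QuaSab12}.
\end{example}

\begin{example}[Theorem~\ref{th.nostate} fails for general spectral metric spaces]
Let $B$ be the unitization of the $c_0$-sum $\bigoplus_{n\ge1}M_n$, and let $\omega=\sum_nn\operatorname{Tr}_n$. For a matrix $x$ over $B$, let $x_0$ be $x$ minus its scalar value at infinity, and put
\[
 L(x)=\max\big(\|\omega(x_0^*x_0)\|,\ \|\omega(x_0x_0^*)\|\big)^{1/2}.
\]
For $b\in B$, the $n$-th block of $b_0$ has norm at most $L(b)/\sqrt n$. Hence $L$ is a matrix Lip-norm.

It comes from a spectral triple. Put $B_N=\bigoplus_{n\le N}M_n$, and let $B$ act on $\cH_N=L^2(B_N,\omega)\oplus\bC$, using the character at infinity on the second summand. Let $D_N$ be the self-adjoint off-diagonal operator whose corner $\bC\to L^2(B_N,\omega)$ sends $1$ to the unit of $B_N$. Then $D=\bigoplus_N(D_N\ot X+N\ot Z)$ on $\bigoplus_N\cH_N\ot\bC^2$ has compact resolvent, and its commutator seminorm is $L$.

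Wang's quantum automorphism group of $(B_N,\omega)$ is of Kac type, and for $N\ge2$ it acts ergodically on $B_N$ \cite{Ban99}. Extend this action trivially to the other blocks. It is isometric, by the Schwarz inequality and the invariance of $\omega$. A state preserved by all these actions is proportional to $\omega$ on each $B_N$. Since $\omega$ is infinite, the state vanishes on $\bigoplus_nM_n$. But $B$ is nuclear, so by Lemma~\ref{le.sharp}(2) there is no action of Kac type through which they all factor.
\end{example}

\begin{example}[Exactness or the Leibniz rule is needed]
Let $B=C^*(\mathbb F_2)$ be the full group algebra, and let $W_j$ be spanned by the words of length $j$. The canonical trace shows that the projections $P_n$ are bounded. Let $L$ be given by Lemma~\ref{le.build}.

For a normal subgroup $N$ of finite index, $g\mapsto g\ot gN$ is an isometric action of the finite quantum group $C^*(\mathbb F_2/N)$. It is injective, so it preserves a faithful state. By residual finiteness, the only state preserved by all these actions is the canonical trace, which is not faithful. So the category in Theorem~\ref{th.nostate} has no initial object.
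\end{example}

\begin{example}[The Kac assumption is needed]
This is Wang's obstruction \cite[Theorem 6.1]{Wan98}. On $B=M_2$, let $L(x)$ be the distance from $x$ to the scalar matrices. Every action is isometric. The adjoint actions of $SU_q(2)$, $0<q\le1$, are ergodic, and their invariant states are faithful and pairwise distinct. Every action preserves some state, so no two of them factor through a common action.
\end{example}

One point remains undecided. Outside the two cases listed in Theorem~\ref{th.state}, we have only shown that the core of the universal weak action is dense in $H$.

\begin{question}
Let $(B,L)$ be matrix approximable and $\varphi$ a faithful state. Is the universal isometric weak action on $(B,\varphi)$ an action even when its quantum group is neither coamenable nor of Kac type?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
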